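# A short proof of the normal form for symplectic and orthogonal automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakalov and Sullivan base their explicit twisted logarithmic modules of symplectic fermions and of the βγ-system on a classification of symplectic automorphisms $\sigma e^{-2\pi i N}$. We prove this classification, together with its orthogonal analogue, by one induction on dimension. The image of $N$ carries a form of the opposite symmetry, and a normal basis of the image lifts after a single explicit correction. The proof uses no Jordan form, no square root of an operator and no $\mathfrak{sl}_2$-theory.

## 1. The theorem

Let $V$ be a finite-dimensional complex vector space with a nondegenerate bilinear form of *sign* $\varepsilon=\pm1$, meaning that $(y|x)=\varepsilon(x|y)$. Let $\sigma$ and $N$ be commuting operators, with $\sigma$ invertible and semisimple and $N$ nilpotent, such that

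$$(\sigma x|\sigma y)=(x|y),\qquad (Nx|y)=-(x|Ny). \tag{1}$$

A *block* is a subspace with a basis $v_1,\dots,v_d$ such that $(v_i|v_j)=\delta_{i+j,d+1}$ for $i\le j$, on which $\sigma$ and $N$ act in one of the following ways.

* **Type $P(\ell,\lambda)$**, with $d=2\ell$. The operator $\sigma$ is $\lambda$ on $v_1,\dots,v_\ell$ and $\lambda^{-1}$ on $v_{\ell+1},\dots,v_{2\ell}$, and
$$Nv_i=v_{i+1}\ \ (i<\ell),\qquad Nv_i=-v_{i+1}\ \ (\ell<i<2\ell),\qquad Nv_\ell=Nv_{2\ell}=0.$$
* **Type $S(\ell,\lambda)$**, with $d=2\ell$ and $\lambda=\pm1$. The formulas are the same, except that $Nv_\ell=v_{\ell+1}$.
* **Type $O(\ell,\lambda)$**, with $d=2\ell-1$ and $\lambda=\pm1$. Here $\sigma=\lambda$, $Nv_i=(-1)^{i+1}v_{i+1}$ for $i<d$, and $Nv_d=0$.

In [BS], type $P$ is Example 3.5 (Example 3.1 when $\varepsilon=1$), type $S$ is Example 3.6, and type $O$ is Example 3.2.

**Theorem.**

**(a)** *If $\varepsilon=-1$, then $V$ is an orthogonal direct sum of blocks $S(\ell,\pm1)$ and blocks $P(\ell,\lambda)$ in which $\ell$ is odd or $\lambda\ne\pm1$.*

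**(b)** *If $\varepsilon=1$, then $V$ is an orthogonal direct sum of blocks $O(\ell,\pm1)$ and blocks $P(\ell,\lambda)$ in which $\ell$ is even or $\lambda\ne\pm1$.*

Part (a) is exactly Theorem 3.7 of [BS], the classification behind the Fock-space realizations in Sections 4 and 7 of that paper. Part (b) contains their Proposition 3.4, which they quote from [B] and which underlies their Section 6. Their only other numbered theorem, 5.3, is stated without proof as an analogue of [B, Theorem 6.3], and we do not treat it.

## 2. Earlier proofs, and what is new

In equivalent forms the theorem is classical; see Williamson [Wi], Wall [Wa] and Springer–Steinberg [SS]. The simplest proofs I know follow three routes.

1. **Splitting off longest chains.** One first treats the eigenvalues $\lambda\neq\pm1$ by Jordan form and duality. For $\lambda=\pm1$, one splits off either a longest Jordan chain or a pair of them, according to parity. A second induction then removes the unwanted pairings one degree at a time. Versions of this method appear in [BC], [Gu] and [BRR]. The proof in [BS] also reduces to one or two chains, and then uses a Gram–Schmidt process and a further change of basis for pairs of even length. In a recent variant, Crespo and Pelayo [CP, Theorem 2.4] prove the case $\sigma=1$, $\varepsilon=-1$ of the Proposition below. They start from a Jordan basis and correct it by an induction over triples of indices, with four cases.

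2. **Square roots.** A polynomial square root of an operator shows that similar elements of an orthogonal or symplectic Lie algebra are conjugate by an isometry. One combines this with Jordan's theorem, a separate determination of the possible Jordan types, and a model for each type. See [J, §1].

3. **Representations of $\mathfrak{sl}_2$.** One uses the Jacobson–Morozov theorem, complete reducibility, and the invariant forms on irreducible modules. See [CM, §5.1] and [Go].

The contribution of this note is the proof. It is simpler than these in the following respects.

* **It quotes no structure theorem.** The Jordan basis is produced along the way.
* **It has one induction and one correction formula.** In route 1, a correction changes a whole chain, so one must track its effect on the pairings already arranged. Our correction lies in $\ker N$ and cannot affect them.
* **The step for $N\ne0$ has no cases.** It treats all chains, all eigenvalues, both parities and both signs at once. The parity restrictions on type $P$ are inherited from $N=0$.

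The ingredients are known. Induction on the image is Filippov's method for the ordinary Jordan form [F]. The form of opposite sign on the image was used by Kraft and Procesi [KP] to study closures of nilpotent orbits, with the classification taken as known. It also underlies the correspondence of nilpotent orbits for dual pairs (see [DKP]). Formula (3) below is the usual completion of an isotropic subspace to a hyperbolic one. I have not found these combined into a proof of the classification.

## 3. An adapted basis

From now on, "eigenvector" means eigenvector of $\sigma$. We use three elementary facts.

* By (1), eigenvectors $x,y$ with $(x|y)\neq0$ have mutually inverse eigenvalues.
* The restriction of $\sigma$ to an invariant subspace is semisimple.
* If $U$ is nondegenerate and invariant under $\sigma$ and $N$, then so is $U^\perp$, and $V=U\oplus U^\perp$.

**Proposition.** *There are eigenvectors $u_a$ with eigenvalues $\lambda_a$, integers $n_a\ge1$, and an involution $a\mapsto a'$ of the finite index set with $n_{a'}=n_a$, such that:*

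**(A)** *the vectors $N^iu_a$ with $0\le i<n_a$ form a basis of $V$, and $N^{n_a}u_a=0$;*

**(B)** *for every $k\ge0$, we have $(u_a|N^ku_b)\ne0$ if and only if $b=a'$ and $k=n_a-1$;*

**(C)** *if $a\ne a'$ and $\lambda_a=\pm1$, then $(-1)^{n_a}=\varepsilon$.*

*Proof.* We use induction on $\dim V$, for both signs at once. The case $V=0$ is trivial. For $V\neq0$ it suffices to find such data for one nonzero nondegenerate invariant subspace $U$, since we can then adjoin the data for $U^\perp$.

**Suppose $N=0$.** We take all $n_a=1$. If some eigenvector $u$ has $(u|u)\ne0$, let $U=\mathbb Cu$, with the trivial involution.

Otherwise, since the eigenvectors span $V$, choose eigenvectors $u,v$ with $(u|v)\ne0$. They are isotropic and span a nondegenerate plane $U$. Let the involution exchange them. If their eigenvalues are $\pm1$, then these eigenvalues are equal and $u+v$ is an eigenvector. Hence $0=(u+v|u+v)=(1+\varepsilon)(u|v)$, so $\varepsilon=-1$. This is (C).

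**Suppose $N\neq0$.** Put $W=NV$. Then $W\neq0$, and $W\ne V$ because $N$ is nilpotent. By (1), $W^\perp=\ker N$.

*Step 1: pass to the image.* Define a form on $W$ by

$$\langle Nx|w\rangle=(x|w)\qquad(x\in V,\ w\in W).$$

It is well defined and nondegenerate because $W^\perp=\ker N$. It has sign $-\varepsilon$, because

$$\langle Ny|Nx\rangle=(y|Nx)=-\varepsilon(x|Ny)=-\varepsilon\langle Nx|Ny\rangle .$$

The operators $\sigma$ and $N$ preserve $W$ and satisfy (1) for the new form:

$$\langle\sigma Nx|\sigma w\rangle=(\sigma x|\sigma w)=\langle Nx|w\rangle,\qquad \langle N^2x|w\rangle=(Nx|w)=-\langle Nx|Nw\rangle .$$

By induction, $W$ has eigenvectors $w_a$, integers $m_a$ and an involution satisfying (A)–(C) for this form.

*Step 2: lift.* Since $N$ preserves each eigenspace of $\sigma$, we can write $w_a=Nu_a$, where $u_a$ is an eigenvector with the same eigenvalue $\lambda_a$ as $w_a$. Keep the involution and put $n_a=m_a+1$. Then $N^{n_a}u_a=0$. Condition (C) holds because the parity and the sign have both changed. Moreover,

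$$(u_a|N^ku_b)=\langle w_a|N^{k-1}w_b\rangle\qquad(k\ge1). \tag{2}$$

So (B) holds for all $k\ge1$, whichever lifts we choose. As $n_a\geq2$, the remaining case $k=0$ says that $(u_a|u_b)=0$ for all $a,b$.

*Step 3: correct the lifts.* By (B) for $k\ge1$, a suitable multiple $z_a$ of $N^{n_a-1}u_{a'}$ satisfies $(u_b|z_a)=\delta_{ab}$ for all $b$. The $z_a$ lie in $W\cap\ker N=W\cap W^\perp$, so $(z_a|z_b)=0$. Put

$$\tilde u_a=u_a-\tfrac12\sum_c\,(u_c|u_a)\,z_c . \tag{3}$$

Then $N\tilde u_a=w_a$. Whenever $(u_c|u_a)\ne0$, both $u_a$ and $z_c$ have eigenvalue $\lambda_c^{-1}$. So $\tilde u_a$ is again an eigenvector with eigenvalue $\lambda_a$. Finally,

$$(\tilde u_a|\tilde u_b)=(u_a|u_b)-\tfrac12(u_a|u_b)-\tfrac12\varepsilon(u_b|u_a)=0 .$$

Replace each $u_a$ by $\tilde u_a$. Now (B) holds for all $k\geq 0$.

Among the vectors $N^iu_a$ with $0\le i<n_a$, (1) and (B) show that $N^iu_a$ pairs nontrivially with $N^{n_a-1-i}u_{a'}$ and with no other. Their Gram matrix thus has exactly one nonzero entry in each row and column, and is invertible. They therefore form a basis of a nonzero nondegenerate invariant subspace $U$, as required. ∎

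## 4. Proof of the theorem

It remains only to label and scale this basis. By (1) and (B), the orbits $\{a,a'\}$ of the involution split $V$ into mutually orthogonal invariant subspaces. Fix one orbit, and write $u=u_a$, $n=n_a$, $\lambda=\lambda_a$.

If $a=a'$, then

$$0\ne(u|N^{n-1}u)=(-1)^{n-1}\varepsilon\,(u|N^{n-1}u).$$

In that case $\lambda=\pm1$, and $n$ is even for $\varepsilon=-1$ and odd for $\varepsilon=1$.

**Types $P$ and $S$.** If $a\ne a'$, put $\ell=n$ and $y=u_{a'}$. If $a=a'$ and $\varepsilon=-1$, put $\ell=n/2$ and $y=N^\ell u$. In both cases set

$$v_i=N^{i-1}u,\qquad v_{\ell+i}=(-N)^{i-1}y\qquad(1\le i\le\ell).$$

By (1) and (B), the form vanishes on the span of each half of this basis, and

$$(v_i|v_{\ell+j})=\bigl(u\,\big|\,(-N)^{i+j-2}y\bigr)=\gamma\,\delta_{i+j,\ell+1}\qquad(1\le i,j\le\ell)$$

for a constant $\gamma\ne0$. Divide all the basis vectors by $\sqrt\gamma$.

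In the first case $Nv_\ell=0$, and we have a block $P(\ell,\lambda)$. Condition (C) is exactly the restriction on $(\ell,\lambda)$ in the theorem. In the second case $Nv_\ell=v_{\ell+1}$, and we have a block $S(\ell,\lambda)$. This proves (a).

**Type $O$.** The remaining case is $a=a'$ and $\varepsilon=1$, so $n=2\ell-1$. Set $v_1=u$ and $v_{i+1}=(-1)^{i+1}Nv_i$ for $i<n$. By (1) and (B), $(v_i|v_j)\ne0$ exactly when $i+j=n+1$. These nonzero entries have a common value $\gamma$, since for $i+j=n$,

$$(v_{i+1}|v_j)=(-1)^i(v_i|Nv_j)=(-1)^{i+j+1}(v_i|v_{j+1})=(v_i|v_{j+1}).$$

Dividing the basis vectors by $\sqrt\gamma$ gives a block $O(\ell,\lambda)$. This proves (b). ∎

## 5. Remarks

1. Exchanging $a$ and $a'$ replaces $P(\ell,\lambda)$ by $P(\ell,\lambda^{-1})$. This gives the normalization of $\lambda=e^{-2\pi i\alpha_0}$ adopted in Examples 3.1 and 3.5 of [BS].

2. Up to this exchange and reordering, the list of block types is unique. The ranks of the powers of $N$ on each eigenspace of $\sigma$ determine the number of chains of each length and eigenvalue. The length and eigenvalue of a chain determine the type of its block.

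3. The proof of the Proposition works unchanged over any field of characteristic different from 2, provided $\sigma$ is diagonalizable over that field. Square roots of scalars enter only in the rescaling of Section 4.
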